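\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Fi}{\mathit{Fi}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\start}{\mathit{start}}
\newcommand{\stp}{\mathit{stop}}
\newcommand{\err}{\mathit{err}}
\newcommand{\val}{\mathit{val}}
\newcommand{\opn}{\mathit{open}}
\newcommand{\hub}{\mathit{hub}}
\newcommand{\key}{\mathit{key}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Error}{\mathrm{Error}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Frame}{\mathrm{Frame}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Graph}{\mathrm{Graph}}
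\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\nm}[1]{\underline{#1}}

\title{The Positive Theory of One-Step Rewriting\\ on Finite or Infinite Trees Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order theory of finite or infinite trees is decidable, whereas the
theory of one-step rewriting is not. The known proofs of undecidability rely on
negation. In 1996 Treinen asked whether the positive fragment is decidable; this
is the second question of Problem~93 in the RTA list of open problems. We answer
it in the negative. We construct one finite rewrite system, linear, terminating
and confluent, for which the truth of sentences
$\forall x\forall y\exists\bar z\,\gamma$ is undecidable, where $\gamma$ is a
conjunction of atoms $u\to v$ between variables. Neither disjunction, equality
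nor function symbols are used. The result holds for finite trees, for rational
trees and for all finite or infinite trees. Over finite trees we obtain a full
classification of the prefixes that end in an unbounded existential block: the
positive sentences with prefix $Q\exists^*$ are decidable for all systems exactly
when no universal quantifier occurs in $Q$ after its first letter. We also show
that the quantified conjunctions of our system are, over finite trees, exactly as
hard as true arithmetic.
\end{abstract}

\section{Introduction}

Constraints over trees can be solved with arbitrary quantifiers as long as they
speak only of constructors and equality. For finite trees this goes back to
A.~Mal'cev~\cite{Malcev}. H.~Comon and P.~Lescanne~\cite{CL} and
M.~Maher~\cite{Maher} gave procedures which cover infinite trees too, and Maher
showed that rational trees and arbitrary trees have the same theory.
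K.~Djelloul, T.~Dao and T.~Fr\"uhwirth~\cite{DDF} added a finiteness predicate
and gave a solver which returns explicit solutions. F.~Zaiser and
C.-H.~L.~Ong~\cite{ZO} extended this solver to finite signatures. A typical input
in~\cite{DDF} is a quantified statement about a game whose positions are trees and
whose moves inspect and rebuild the top of a tree.

If a move may be played at any node, it becomes a step $x\to y$ of a term rewrite
system. H.~Comon and M.~Dauchet asked in 1993 whether the first-order theory of
this relation is decidable~\cite[Problem~51]{RTA}. It is for ground
systems~\cite{DT} and for unary signatures~\cite{Jacquemard}, but
R.~Treinen~\cite{Treinen} proved that in general it is not. This was sharpened by
J.~Marcinkowski~\cite{Marcinkowski} for terminating systems that are linear or
right-ground, by F.~Seynhaeve, S.~Tison, M.~Tommasi and R.~Treinen~\cite{STTT} for
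linear shallow systems, and by S.~Vorobyov~\cite{Vorobyov} for linear convergent
systems. On the decidable side, J.~Niehren, M.~Pinkal and P.~Ruhrberg~\cite{NPR}
reduced the positive existential sentences to stratified context
unification~\cite{SS,NTT}. Existential sentences with negation were decided for
restricted systems in~\cite{CSTT,LR}.

All these undecidability proofs use negation. Treinen therefore asked in 1996
whether the \emph{positive fragment}, with arbitrary quantifiers but without
negation or implication, is decidable. This is the second of the two questions of
Problem~93 in~\cite{RTA}; the first one concerns the existential fragment.

For related theories, a negative answer is obtained by saying that every candidate
computation contains an error. This works for word equations~\cite{Marchenkov} and
for context equations~\cite{Vorobyov98}. With the relation $\to$ alone it meets two
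obstacles. First, a positive existential property of a tree passes to every tree
that contains it. A sentence ``every $x$ contains an error'' is therefore true as
soon as it is true of the constants. Second, the natural way to detect that two
counters differ is the erasing rule $s(x)\to0$, under which the numerals form a
transitive tournament:
\[
s^n(0)\to s^m(0)\qquad\text{whenever } n>m .
\]
Every acyclic graph maps into this tournament. In a terminating system, a correct
computation with large counters is then likely to exhibit whatever finite pattern
was meant to signal an error, and without negation we cannot rule these false
alarms out.

We overcome both obstacles and construct a single finite, linear, terminating and
confluent system $R$. Call a sentence \emph{conjunctive} if it is built from atoms
$x\to y$ between variables with $\wedge$, $\forall$ and $\exists$ only. We prove
the following.
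\begin{itemize}
\item The conjunctive sentences with prefix $\forall\forall\exists^*$, and those
with prefix $\exists\forall\exists^*$, are undecidable for $R$ over finite trees,
over rational trees and over all trees (Theorem~\ref{main}).
\item Over finite trees, these are the only minimal undecidable classes of the
form $Q\exists^*$ (Corollary~\ref{class}).
\item Over finite trees, the conjunctive theory of $R$ is many-one equivalent to
true arithmetic (Theorem~\ref{arith}).
\end{itemize}

Some ingredients are classical. The idea of universally quantifying over faulty
computations is that of~\cite{Marchenkov,Vorobyov98}. Reading off the applied rule
from the shape of the surrounding rewrite graph was done, with the help of
negation, in~\cite{Treinen,Marcinkowski,Vorobyov}. Replacing labelled edges by
graphs with no homomorphisms between them is a standard device of graph
theory~\cite{HN}. What is new is a system in which conjunctions alone recognize
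erasing steps at any depth and define the constructors at the root.

\subsection*{Overview of the paper}
Section~2 introduces the three structures of trees and settles the decidable
prefixes. Section~3 builds the system $R$ from a universal counter machine and
shows that it is convergent. Section~4 shows what conjunctions can define in $R$:
the operations on computations, the presence of an error, a list of constants and
finally the function symbols. Section~5 derives the theorems, and Section~6
discusses what remains open.

\section{The structures of trees with one-step rewriting}

\subsection{Trees and rewrite systems}
Let $F$ be a finite signature with at least one constant. As in~\cite{DDF}, we
write $\Tr$ for the set of finite or infinite trees over $F$, $\Ra$ for the set of
rational trees (those with finitely many distinct subtrees) and $\Fi$ for the set
of finite trees. The letter $A$ always denotes one of these three sets. Terms are
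finite and may contain variables. A \emph{context} $C$ is a tree with exactly one
hole, and $C[t]$ is the result of filling the hole with $t$.

A \emph{rule} is a pair of terms $l\to r$ in which $l$ is not a variable and
contains all the variables of $r$. It is \emph{linear} if no variable occurs twice
in $l$ and no variable occurs twice in $r$. Given a finite set of rules, we write
$t\to t'$, and call $t'$ a \emph{successor} of $t$, if $t=C[l\sigma]$ and
$t'=C[r\sigma]$ for some rule $l\to r$, context $C$ and substitution $\sigma$.
Each set $A$ is closed under subtrees, function symbols and successors. A system is
\emph{convergent} if it is terminating and confluent on terms.

\subsection{Formulas}
The only atomic formulas are the formulas $x\to y$, with $x$ and $y$ variables. The
arrow never denotes implication. Formulas are interpreted in $(A,\to)$.

\begin{definition}
A formula is \emph{positive} if it is built from atoms with $\wedge$, $\vee$,
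$\forall$ and $\exists$. It is \emph{conjunctive} if moreover it does not contain
$\vee$. A \emph{diagram} is a conjunctive formula without $\forall$. If $Q$ is a
finite word over $\{\forall,\exists\}$, a sentence \emph{has prefix $Q\exists^*$} if
it is in prenex form and its quantifiers are those of $Q$ followed by any number of
existential ones.
\end{definition}

The quantifiers of a diagram can always be moved to the front, and we do so without
comment.

\subsection{The decidable prefixes}
We use the following published result. Given a finite signature and finitely many
equations between terms with first-order variables and context variables, it is
decidable whether they have a solution in finite trees and finite
contexts~\cite{Jez}. Only the stratified case~\cite{SS} is needed here.

\begin{property}\label{dec}
Let $Q$ be a word in which no $\forall$ occurs after the first letter. Given a
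finite signature, a finite rewrite system and a positive sentence with prefix
$Q\exists^*$, one can decide whether the sentence is true in $\Fi$.
\end{property}

\begin{proof}
An atom $x\to y$ is the disjunction, over the rules $l\to r$, of the systems
$x=C[l]\wedge y=C[r]$, where $C$ and the variables of the rule are existentially
quantified. Hence positive existential formulas are decidable, even when some
variables are replaced by given finite trees. This is the reduction of~\cite{NPR}.

It remains to treat $\forall x\,\theta(x)$ with $\theta$ positive existential. For
each finite context $C$, the map $t\mapsto C[t]$ preserves $\to$, so $\theta(t)$
implies $\theta(C[t])$. Every finite tree has the form $C[c]$ with $c$ a constant.
Thus $\forall x\,\theta(x)$ holds if and only if $\theta(c)$ holds for each of the
finitely many constants $c$.
\end{proof}

\section{The rewrite system $R$}

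\subsection{A counter machine and its histories}
The \emph{numerals} are the trees $\nm n=s^n(0)$. We describe a deterministic
machine with $k$ counters as follows. Each transition $\tau$ has a source state, a
target state and, for each counter $i$, a pair of terms
$(\alpha_{\tau,i},\beta_{\tau,i})$ in one variable $w$, chosen among
\[
(w,w),\qquad (w,s(w)),\qquad (s(w),w),\qquad (0,0).
\]
For any numerals $t_1,\dots,t_k$, the transition leads from its source state with
counters $\alpha_{\tau,i}[t_i]$ to its target state with counters
$\beta_{\tau,i}[t_i]$. So the four pairs mean skip, increment, decrement and test
for zero. At most one transition applies to any configuration, and none leaves the
accepting state. The machine \emph{accepts} if it reaches the accepting state,
\emph{rejects} if it stops in another state, and \emph{diverges} otherwise.

Let $\Phi_0,\Phi_1,\dots$ be a standard enumeration of the partial computable
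functions of three arguments. Since counter machines compute all partial computable
functions~\cite{Minsky}, we can fix a machine $M$ with the following behaviour.
Started with $(e,a,b,c)$ in its first four counters and $0$ in the others, $M$
accepts if $\Phi_e(a,b,c)=0$, rejects if $\Phi_e(a,b,c)>0$, and diverges if
$\Phi_e(a,b,c)$ is undefined. We give $M$ one further counter, the \emph{clock},
which every transition increments.

The \emph{base signature} $F_0$ consists of:
\begin{itemize}
\item the constants $0$, $\stp$, $\err$ and $\bot$;
\item the unary symbols $s$ and $\val_1,\dots,\val_k$;
\item the \emph{list symbols}, of arity $k+1$: the transitions of $M$ and one more
symbol $\start$.
\end{itemize}
We let the target of $\start$ be the initial state and we put
$\beta_{\start,i}=w$ for all $i$. The signature $F$ of $R$ will contain $F_0$. The
next definition makes sense for any such $F$.

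\begin{definition}
The symbols \emph{allowed} at the child of a node $s$, and at the first $k$ children
of a list symbol, are $0$ and $s$. The symbols allowed at the last child of a list
symbol $\tau$ are the transitions whose source is the target of $\tau$, and also
$\stp$ if the target of $\tau$ is accepting. Every other symbol of $F$ is
\emph{forbidden} at these places.

A tree with root $\start$ is \emph{well formed} if no node labelled by $s$ or by a
list symbol has a forbidden child. It is a \emph{history} if moreover, for each of
its subtrees $\tau(t_1,\dots,t_k,\tau'(t'_1,\dots,t'_k,t))$ with $\tau$ and $\tau'$
list symbols,
\begin{equation}\label{cons}
\beta_{\tau,i}[t_i]=\alpha_{\tau',i}[t'_i]\qquad(1\le i\le k).
\end{equation}
\end{definition}

A well-formed tree is thus a list of nodes $\start,\tau_1,\tau_2,\dots$ which is
infinite or ends with $\stp$. Each of the first $k$ arguments of a list node is a
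numeral or the infinite tree $s^\omega$.

\begin{property}\label{hist}
There is a tree $h\in A$ such that
$\start(\nm e,\nm a,\nm b,\nm c,0,\dots,0,h)$ is a history if and only if either $M$
accepts $(e,a,b,c)$, or $A=\Tr$ and $M$ diverges on $(e,a,b,c)$.
\end{property}

\begin{proof}
Consider such a history. By induction along the list and by~(\ref{cons}), each
$\tau_j$ applies to the configuration reached after $j-1$ steps, and the trees
$\beta_{\tau_j,i}[t_i]$ at its node are the counters after $j$ steps. If the list
ends with $\stp$, then $M$ accepts. If it is infinite, then $M$ diverges, and the
clock arguments run through all numerals, so the history is not rational.

Conversely, an accepting run gives a finite history and an infinite run gives an
infinite one. For a counter tested for zero we take $t_i=0$.
\end{proof}

\subsection{Operations}
An \emph{operation} is a linear rule over $F_0$, written $l\Rightarrow r$, together
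with a \emph{type} in $\{2,3,4,5\}$. Operations are not rules of $R$; they will be
simulated by $R$. They are the following, where $\tau$ is a list symbol, $\tau'$ is
a transition and $1\le i\le k$.
\[
\begin{array}{llcll}
\text{(O1)}&\tau(\bar x,\tau'(\bar y,z))&\Rightarrow&\val_i(\beta_{\tau,i}[x_i])&\text{type }2\\
\text{(O2)}&\tau(\bar x,\tau'(\bar y,z))&\Rightarrow&\val_i(\alpha_{\tau',i}[y_i])&\text{type }2\\
\text{(O3)}&f(\bar x)&\Rightarrow&\err&\text{type }2,\ f=s\text{ or }f\text{ a list symbol}\\
\text{(O4)}&s(x)\Rightarrow\bot,\quad\err&\Rightarrow&\bot&\text{type }3\\
\text{(O5)}&0\Rightarrow\bot,\quad\err&\Rightarrow&\bot&\text{type }4\\
\text{(O6)}&f(\bar x)&\Rightarrow&\bot&\text{type }5,\ f\in F_0\setminus\{\bot\}
\end{array}
\]
Operation (O3) has a side condition: it applies only to a node that has a forbidden
child. For trees $t,t'$ over $F$, we write $t\Rightarrow_j t'$ if $t'$ is obtained by
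applying an operation of type $j$ at some node of $t$. Note that in each operation
the root of $r$ is $\val_i$, $\err$ or $\bot$, and differs from the root of $l$.

\begin{example}
Suppose that equation~(\ref{cons}) fails at some node of $t$, its two sides being
$\nm2$ and $\nm1$. Then (O1) and (O2) give two trees with the same context $C$, and
these have a common reduct:
\[
\begin{array}{l}
t\Rightarrow_2 C[\val_i(s(s(0)))]\Rightarrow_3 C[\val_i(s(\bot))],\\[1mm]
t\Rightarrow_2 C[\val_i(s(0))]\Rightarrow_4 C[\val_i(s(\bot))].
\end{array}
\]
This diamond will be the mark of an error. The operations (O6) serve only to make
$R$ confluent.
\end{example}

To tell the types apart we use four small graphs. For $j\ge2$, let $G_j$ be the
directed graph formed by two directed paths, of $j$ and $j+1$ edges, which have the
same first vertex and the same last vertex and are otherwise disjoint. It has no
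directed cycle, and its underlying undirected graph is a cycle of length
$2j+1\ge5$.

\begin{property}\label{anti}
If there is a homomorphism from $G_j$ to $G_{j'}$, then $j=j'$.
\end{property}

\begin{proof}
The path with $j+1$ edges is sent to a directed path of the same length, so
$j\le j'$. Suppose $j<j'$. Then the image misses an edge of $G_{j'}$, so it lies in
an oriented path. The vertices of an oriented path can be given integer levels so
that each edge goes up by one. The images of the two paths of $G_j$ have the same
ends, hence the same length. This gives $j=j+1$, which is absurd.
\end{proof}

\subsection{The rules of $R$}
The signature $F$ consists of $F_0$ and the following new symbols.
\begin{itemize}
\item The \emph{markers} $[o,v]$, for each operation $o$ of type $j$ and each vertex
$v$ of $G_j$. The arity of $[o,v]$ is the number of variables in the left-hand side
of $o$.
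\item The symbols $W_f$ for $f\in\{0,s,\start\}$, with the same arity as $f$, and
the unary \emph{wrappers} $P_i$ and $P'_i$ for $0\le i\le k+1$. The symbols $W_f$
and the wrappers are called \emph{tagged}.
\item The constants $c_1,\dots,c_N$, where $N$ is twice the number of tagged
symbols. In particular $N>3$. We distribute them so that each tagged symbol $g$ owns
two of them, written $c_g$ and $c'_g$.
\item The unary symbol $\opn$ and the constants $\hub$ and $\key$.
\end{itemize}

The first group of rules acts inside computations. For each operation $o$ of the
form $l\Rightarrow r$ and of type $j$, with $\bar x$ the list of all the variables
of $l$, we take (R1)--(R3). We add the single rule (R4).
\[
\begin{array}{lrcll}
\text{(R1)}&l&\to&[o,v](\bar x)&v\text{ a vertex of }G_j\\
\text{(R2)}&[o,v](\bar x)&\to&[o,v'](\bar x)&(v,v')\text{ an edge of }G_j\\
\text{(R3)}&[o,v](\bar x)&\to&r&v\text{ a vertex of }G_j\\
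\text{(R4)}&s(0)&\to&0&
\end{array}
\]
For an operation (O3), rule (R1) is replaced by its instances in which one variable
$x_i$ is replaced, on both sides, by $g(\bar y)$. Here $g$ ranges over the symbols of
$F$ that are forbidden at the $i$-th child of $f$, and $\bar y$ consists of new
distinct variables. These instances are also called (R1). They implement the side
condition of (O3). No rule (R1) erases anything.

The second group will be used at the root of a tree.
\[
\begin{array}{lll}
\text{(R5)}&W_f(x_1,\dots,x_n)\to P(f(x_1,\dots,x_n))&P\in\{P_0,P'_0\}\\
&W_f(x_1,\dots,x_n)\to P(x_i)&P\in\{P_i,P'_i\},\ 1\le i\le n\\[1mm]
\text{(R6)}&P(g(\bar y))\to g(\bar y)&P\text{ a wrapper or }\opn,\ g\in F\\[1mm]
\text{(R7)}&g(\bar x)\to c_g,\qquad g(\bar x)\to c'_g&g\text{ tagged}\\[1mm]
\text{(R8)}&\opn(x)\to\hub,\qquad\hub\to c_i&1\le i\le N\\
&c_i\to c_{i+1},\qquad c_N\to\bot,\qquad\key\to\bot&1\le i<N
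\end{array}
\]
The system $R$ consists of (R1)--(R8). From now on $\to$ is its one-step relation.

\begin{property}\label{conv}
The system $R$ is finite, linear and convergent.
\end{property}

\begin{proof}
Finiteness and linearity are seen on the rules.

\emph{Termination.} We give each symbol a positive real weight, and each term the
sum of the weights of its symbols. Let $\bot$ weigh $1$ and $\err$ weigh $2$. Let
$0$, $s$, $\stp$ and the $\val_i$ weigh $3$, and the list symbols $4$. Then $l$ is
heavier than $r$ in each operation $o$. We give the markers $[o,v]$ weights strictly
between those of $r$ and $l$, decreasing along the edges of $G_j$. This is possible
since $G_j$ has no directed cycle. We then choose increasing weights, all above $1$,
for $\key,c_N,\dots,c_1,\hub,\opn$ and the wrappers. Finally we let each $W_f$ be
heavier than any wrapper and $f$ together. Every rule is linear and decreases the
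weight. As there are finitely many rules, each step decreases the weight by at least
a fixed positive amount.

\emph{Confluence.} Every term $t$ other than a variable reduces to $\bot$. If the
root of $t$ is in $F_0\setminus\{\bot\}$, we simulate (O6) by (R1) and (R3). If it is
a marker, (R3) produces a root in $F_0$. In the other cases we use (R7) and (R8). No
right-hand side is a variable, so no reduct of $t$ is a variable. Hence any two
reducts of $t$ are joined at $\bot$.
\end{proof}

\section{Definability by conjunctions}

All the properties of this section hold in each of $\Fi$, $\Ra$ and $\Tr$.

\subsection{Recognizing an operation}
For $j\in\{2,3,4,5\}$ we define a diagram with one quantified variable $u_v$ for each
vertex $v$ of $G_j$:
\[
\Step_j(x,y)\ :=\ \exists(u_v)_v\ \Bigl(\bigwedge_{v}(x\to u_v\wedge u_v\to y)\ \wedge
\bigwedge_{(v,v')\text{ edge of }G_j}u_v\to u_{v'}\Bigr).
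\]

\begin{property}\label{step}
\begin{enumerate}
\item For all trees $x$ and $y$, if $x\Rightarrow_j y$ then $\Step_j(x,y)$.
\item If $x$ contains only symbols of $F_0$ and $\Step_j(x,y)$ holds, then
$x\Rightarrow_j y$. In particular $y$ contains only symbols of $F_0$.
\end{enumerate}
\end{property}

\begin{proof}
For (1), let $x=C[l[\bar t\,]]$ and $y=C[r[\bar t\,]]$ for an operation $o$, and take
$u_v=C[[o,v](\bar t\,)]$. We prove (2) in three parts. Only the rules (R1)--(R4) can
apply to the trees that occur.

\emph{First part: the edges between successors of $x$.} A successor of $x$ is of one
of two kinds. A \emph{marked} successor comes from (R1) and contains exactly one
marker. A \emph{short} successor comes from (R4). It contains no marker, and is
obtained from $x$ by changing one label $s$ into $0$ and deleting one node.

If $t$ has finitely many markers, let $t^\flat$ be the result of replacing each
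subtree $[o,v](\bar t\,)$ by $l[\bar t\,]$, where $l$ is the left-hand side of $o$.
A step (R1) keeps all markers, adds one, and does not change $t^\flat$. A step (R4)
keeps all markers and performs a step (R4) on $t^\flat$. If $u$ is a marked successor
of $x$, then $u^\flat=x$.

Let $u$ and $u'$ be successors of $x$ with $u\to u'$. We claim that this step uses
(R2), and we exclude the three other rules.
\begin{itemize}
\item Suppose it uses (R1). Since $u'$ has at most one marker, $u'$ is marked and $u$
is short. Then $u=u^\flat=u'^\flat=x$, which is false for a short successor.
\item Suppose it uses (R3). Then $u$ is marked and $u'$ is short. But $u'$ is the
result of an operation on $x$. So at some position it carries a label $\val_i$,
$\err$ or $\bot$ which $x$ does not carry there. A short successor has no such
position.
\item Suppose it uses (R4). Then $u$ and $u'$ are of the same kind. If both are
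marked, then $u'^\flat$ lacks a node of $u^\flat$, although both equal $x$. If both
are short, then $u'$ lacks two nodes of $x$ instead of one.
\end{itemize}
So $u$ and $u'$ are marked at the same position by the same operation, and they
differ only by an edge of the graph of this operation.

\emph{Second part: the type.} Let $(u_v)_v$ witness $\Step_j(x,y)$. Since $G_j$ is
connected, the first part gives one operation $o$, say $l\Rightarrow r$ of type $j'$,
one context $C$ and one tuple $\bar t$ such that
\[
x=C[l[\bar t\,]]\qquad\text{and}\qquad u_v=C[[o,\eta(v)](\bar t\,)]\quad\text{for all }v,
\]
where $\eta$ is a homomorphism from $G_j$ to $G_{j'}$. The side condition of $o$, if
there is one, holds because $u_v$ comes from (R1). By Property~\ref{anti}, $j'=j$.

\emph{Third part: the result.} The tree $y$ is a successor of every $u_v$, so it has
at most two markers. Choose a directed path with two edges in $G_j$, and let
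$v_0,v_1,v_2$ be the images of its vertices under $\eta$. They are distinct and form
a directed path.

Suppose that $y$ has two markers. Then all the steps $u_v\to y$ use (R1). So $y$
contains the three markers $[o,v_0]$, $[o,v_1]$ and $[o,v_2]$, a contradiction.

Suppose that $y$ has exactly one marker. Then all these steps use (R2) or (R4). So the
marker of $y$ is some $[o,v^*]$, and each of $v_0,v_1,v_2$ is either $v^*$ or has an
edge to $v^*$. If $v_0=v^*$ or $v_1=v^*$, the next vertex of the path closes a
directed cycle. Otherwise $v_0$, $v_1$ and $v^*$ form a triangle. Neither exists in
$G_j$.

Hence $y$ has no marker. It comes from (R3), so $y=C[r[\bar t\,]]$ and
$x\Rightarrow_j y$.
\end{proof}

Part (2) makes no claim about trees that contain other symbols. We shall apply it only
to histories and to the results of operations on them.

\subsection{Recognizing an error}
We put
\[
\Error(x)\ :=\ \exists y\,y'z\ \bigl(\Step_2(x,y)\wedge\Step_2(x,y')\wedge
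\Step_3(y,z)\wedge\Step_4(y',z)\bigr).
\]

\begin{property}\label{error}
Let $x$ be any tree with root $\start$. Then $\Error(x)$ holds if and only if $x$ is
not a history.
\end{property}

\begin{proof}
Suppose that $x$ is not a history. By Property~\ref{step}(1) it is enough to exhibit
the four operations. If $x$ is not well formed, then (O3) gives
$x\Rightarrow_2C[\err]$. We take $y=y'=C[\err]$ and $z=C[\bot]$.

If $x$ is well formed, then some equation~(\ref{cons}) fails. Each of its sides is a
numeral or $s^\omega$. So, for some $n$ and $t$, one side is $s^n(s(t))$ and the other
is $s^n(0)$. Applying (O1) and (O2) at that node, we obtain in some order
\[
y=C[\val_i(s^n(s(t)))]\qquad\text{and}\qquad y'=C[\val_i(s^n(0))].
\]
We take $z=C[\val_i(s^n(\bot))]$.

Conversely, suppose that $x$ is a history and that $y,y',z$ witness $\Error(x)$. A
history contains only symbols of $F_0$. By Property~\ref{step}(2), applied first to
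$x$ and then to $y$ and $y'$,
\[
x\Rightarrow_2y\Rightarrow_3z\qquad\text{and}\qquad x\Rightarrow_2y'\Rightarrow_4z .
\]
Operation (O3) does not apply to $x$. So each of $y$ and $y'$ comes from (O1) or (O2).
Each has exactly one node with a label $\val_i$, and no node labelled $\err$ or $\bot$.
Therefore $z$ arises from $y$ by replacing a subtree with root $s$ by $\bot$, and from
$y'$ by replacing a leaf $0$ by $\bot$. The replaced subtrees contain only the symbols
$s$ and $0$, so the node $\val_i$ survives in $z$ in both cases.

It follows that $y$ and $y'$ were produced at the same node of $x$ with the same index
$i$. By~(\ref{cons}), $y=y'$. But at the position of the unique $\bot$ in $z$, the tree
$y$ carries $s$ and the tree $y'$ carries $0$. This is a contradiction.
\end{proof}

\subsection{Naming the constants}
By the proof of Property~\ref{dec}, the diagram $\Error$ is of no use until we can
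force its argument to have the root $\start$. As a first step we spend one more
quantifier to fix the values of $N$ variables $\bar z=z_1,\dots,z_N$. Write
$\bar c=c_1,\dots,c_N$ and put
\[
\begin{array}{lcl}
\Link(x,y)&:=&\exists w\,(w\to x\wedge w\to y),\\[1mm]
\Frame(y,\bar z)&:=&\bigwedge_{i\le N}y\to z_i\ \wedge\ \bigwedge_{i<N}z_i\to z_{i+1}.
\end{array}
\]
We shall use the obvious fact that a step whose result is a constant takes place at the
root.

\begin{property}\label{pin}
\begin{enumerate}
\item $\Link(t,\hub)$ holds for every tree $t$.
\item $\Frame(\hub,\bar z)$ holds if and only if $\bar z=\bar c$.
\item If $\Link(\key,y)$ and $\Frame(y,\bar z)$ hold, then $y=\hub$.
\end{enumerate}
\end{property}

\begin{proof}
For (1), take $w=\opn(t)$. For (2), the successors of $\hub$ are $c_1,\dots,c_N$, and
the only steps between them are $c_i\to c_{i+1}$.

For (3), let $w\to\key$ and $w\to y$. Only (R6) can produce $\key$, so $w=P(\key)$ with
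$P$ a wrapper or $\opn$. Hence $y$ is $\key$, $P(\bot)$, one of the $c_i$, or $\hub$. In
the first three cases $y$ has at most three successors, all of them finite. But then
$z_1,\dots,z_N$ are pairwise distinct by termination, and $N>3$. So $y=\hub$.
\end{proof}

\subsection{Defining the function symbols}
For a tagged symbol $g$, let $z_g$ and $z'_g$ be the variables of $\bar z$ that have the
same indices as $c_g$ and $c'_g$. We leave the parameters $\bar z$ implicit and put
\[
\Is_g(x)\ :=\ x\to z_g\wedge x\to z'_g .
\]
For $f\in\{0,s,\start\}$ of arity $n$, let $\Graph_f(x_0,\dots,x_n)$ be the diagram
\[
\exists w\,\Bigl(\Is_{W_f}(w)\wedge\bigwedge_{i=0}^{n}\exists u\,u'
\left[\begin{array}{l}
w\to u\wedge\Is_{P_i}(u)\wedge u\to x_i\ \wedge\\
w\to u'\wedge\Is_{P'_i}(u')\wedge u'\to x_i
\end{array}\right]\Bigr).
\]

\begin{property}\label{graph}
Let $\bar z=\bar c$. For all trees $x_0,\dots,x_n$, the diagram
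$\Graph_f(x_0,\dots,x_n)$ holds if and only if $x_0=f(x_1,\dots,x_n)$.
\end{property}

\begin{proof}
We first show that $\Is_g(x)$ holds exactly when $x$ has the root $g$ or $x=\hub$. These
trees satisfy $\Is_g$ by (R7) and (R8). Any other tree can reach $c_g$ or $c'_g$ in one
step only by (R6) or by a rule $c_i\to c_{i+1}$. At most one of these rules applies at
its root, and it gives only one of the two constants.

If $x_0=f(x_1,\dots,x_n)$, we take $w=W_f(x_1,\dots,x_n)$ and, for each $i$, $u=P_i(x_i)$
and $u'=P'_i(x_i)$.

Conversely, let $w$ be a witness. It is not $\hub$, because no successor of $\hub$
satisfies $\Is_{P_0}$. So $w=W_f(t_1,\dots,t_n)$. Put $t_0=f(t_1,\dots,t_n)$. The
successors of $w$ are the trees $P_i(t_i)$ and $P'_i(t_i)$, two of the constants $\bar c$,
and possibly some trees with root $W_f$. So the witnesses for the index $i$ are
$u=P_i(t_i)$ and $u'=P'_i(t_i)$. A successor of $u$ other than $t_i$ either has the root
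$P_i$ or is a constant owned by $P_i$. The same holds for $u'$ with $P'_i$. The common
successor $x_i$ must therefore be $t_i$.
\end{proof}

\begin{notation}\label{star}
An \emph{extended} formula is a conjunctive formula in which the two sides of an atom may
be terms over $0$, $s$ and $\start$. Given an extended formula $\psi$, we introduce in
each atom an existentially quantified variable for each non-variable subterm, and tie it
to its arguments by $\Graph_f$. We write $\psi^*$ for the result. It is a conjunctive
formula with the additional free variables $\bar z$, and it is a diagram if $\psi$ contains
no $\forall$. By Property~\ref{graph}, $\psi^*$ is equivalent to $\psi$ when
$\bar z=\bar c$.
\end{notation}

\section{The positive theory of $R$}

\subsection{Undecidability}
For each natural number $e$, let $\delta_e(h)$ be the extended formula
$\Error(\start(\nm e,0,\dots,0,h))$. We consider the two conjunctive sentences
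\[
\begin{array}{lcl}
\sigma_e&:=&\forall x\,\forall h\,\exists y\,\exists\bar z\ \bigl(\Link(x,y)\wedge\Frame(y,\bar z)\wedge\delta_e^*(h)\bigr),\\[1mm]
\sigma'_e&:=&\exists y\,\forall h\,\exists\bar z\ \bigl(\Link(h,y)\wedge\Frame(y,\bar z)\wedge\delta_e^*(h)\bigr).
\end{array}
\]
Their prefixes are $\forall\forall\exists^*$ and $\exists\forall\exists^*$, and they can be
computed from $e$.

\begin{property}\label{red}
In $\Fi$ and in $\Ra$, each of $\sigma_e$ and $\sigma'_e$ is true if and only if $M$ does
not accept $(e,0,0,0)$. In $\Tr$, each of them is true if and only if $M$ rejects
$(e,0,0,0)$.
\end{property}

\begin{proof}
We show that both sentences are equivalent to $\forall h\,\delta_e(h)$. If
$\forall h\,\delta_e(h)$ holds, we satisfy them with $y=\hub$ and $\bar z=\bar c$, by
Property~\ref{pin}(1,2).

Suppose that $\sigma_e$ holds. Take $x=\key$ and any $h$. By Property~\ref{pin}(2,3), the
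witnesses are $y=\hub$ and $\bar z=\bar c$. Hence $\delta_e(h)$ holds.

Suppose that $\sigma'_e$ holds with the witness $y$. Taking $h=\key$ shows that $y=\hub$.
Then for every $h$ the witness $\bar z$ is $\bar c$, and $\delta_e(h)$ holds.

By Property~\ref{error}, $\forall h\,\delta_e(h)$ says that there is no $h\in A$ for which
$\start(\nm e,0,\dots,0,h)$ is a history. We conclude by Property~\ref{hist}.
\end{proof}

Neither the set of the $e$ with $\Phi_e(0,0,0)=0$ nor the set of the $e$ with
$\Phi_e(0,0,0)>0$ is decidable. Together with Property~\ref{conv}, this gives the main
result.

\begin{theorem}\label{main}
There is a finite, linear and convergent rewrite system $R$ with the following property.
In each of the structures $(\Fi,\to)$, $(\Ra,\to)$ and $(\Tr,\to)$, the set of true
conjunctive sentences with prefix $\forall\forall\exists^*$ is undecidable, and so is the
set of those with prefix $\exists\forall\exists^*$. In particular, the positive theory of
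one-step rewriting is undecidable.
\end{theorem}

\begin{corollary}\label{class}
Let $Q$ be a finite word over $\{\forall,\exists\}$. If no $\forall$ occurs in $Q$ after
its first letter, then the positive sentences with prefix $Q\exists^*$ are decidable over
finite trees, uniformly in the rewrite system. Otherwise, already the conjunctive sentences
with prefix $Q\exists^*$ are undecidable for $R$.
\end{corollary}

\begin{proof}
The first case is Property~\ref{dec}. In the second case, we use the first letter of $Q$
and a later $\forall$ for the first two quantifiers of $\sigma_e$ or $\sigma'_e$. The other
letters of $Q$ bind dummy variables.
\end{proof}

The algebras $\Ra$ and $\Tr$ satisfy the same first-order sentences~\cite{Maher}. This no
longer holds once rewriting is added, even for conjunctions.

\begin{corollary}
Some conjunctive sentence with prefix $\forall\forall\exists^*$ is true in $(\Ra,\to)$ and
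false in $(\Tr,\to)$.
\end{corollary}

\begin{proof}
Take $\sigma_e$ for an index $e$ such that $\Phi_e(0,0,0)$ is undefined.
\end{proof}

\subsection{Interpreting arithmetic}
In this subsection all trees are finite. To reach higher levels of the arithmetical
hierarchy, we have to prevent an existential variable from escaping into trees that are
not numerals. This is the purpose of rule (R4). Let $\Num(x)$ be the extended formula
$s(x)\to x$.

\begin{property}\label{num}
A finite tree $x$ satisfies $\Num(x)$ if and only if it is a numeral.
\end{property}

\begin{proof}
Numerals satisfy $\Num$ by (R4). Conversely, let $s(x)=C[l]$ and $x=C[r]$, where $l\to r$ is
an instance of a rule. Then $s(C[r])=C[l]$. On the path from the root of $C$ to its hole, the
first label is therefore $s$, and each further label equals the previous one. So $C$ consists
of $n\ge0$ symbols $s$, and $l=s(r)$.

The rules whose left-hand side has the root $s$ are (R4) and some rules (R1). An instance of
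the latter has the form $s(t)\to[o,v](t)$. It would give $t=[o,v](t)$, which no finite tree
satisfies. So the rule is (R4), $r=0$ and $x=s^n(0)$.
\end{proof}

\begin{theorem}\label{arith}
The set of conjunctive sentences true in $(\Fi,\to)$ is many-one equivalent to the set of
sentences true in $(\mathbb N,+,\times)$. The same holds for the positive theory and for the
full first-order theory of $(\Fi,\to)$.
\end{theorem}

\begin{proof}
The structure $(\Fi,\to)$ is computable, so its first-order theory reduces to true
arithmetic. It remains to reduce true arithmetic to the conjunctive theory.

\emph{First part: computable relations.} For an index $e$, consider the extended formula
\[
\Test_e(x,y,w)\ :=\ \forall h\ \Error(\start(\nm e,x,y,w,0,\dots,0,h)).
\]
Suppose that $\Phi_e$ is total. By Properties~\ref{hist} and~\ref{error}:
\begin{itemize}
\item[(a)] $\Test_e(\nm a,\nm b,\nm c)$ holds if and only if $\Phi_e(a,b,c)>0$;
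\item[(b)] if $x$ is not a numeral, then $\Test_e(x,y,w)$ holds for all $y$ and $w$, since
the argument of $\Error$ is never well formed.
\end{itemize}

\emph{Second part: the translation.} Let
$\psi=Q_1n_1\dots Q_mn_m\,\chi(n_1,\dots,n_m)$ be a sentence of arithmetic with $\chi$
quantifier-free. Fix a computable pairing bijection $\langle\cdot,\cdot\rangle$. Code
$(n_1,\dots,n_i)$ by $d_i$, where $d_0=0$ and $d_i=\langle n_i,d_{i-1}\rangle$. From $\psi$ we
compute indices $e_0$ and $e_1$ of total functions such that
\begin{itemize}
\item $\Phi_{e_0}(a,b,c)>0$ if and only if $c=\langle a,b\rangle$;
\item $\Phi_{e_1}(a,b,c)>0$ if and only if $c$ codes an $m$-tuple which satisfies $\chi$.
\end{itemize}
Writing $w_0$ for the term $0$, let $\hat\psi$ be the extended sentence
\[
Q_1x_1\dots Q_mx_m\,\exists w_1\dots w_m
\left[\begin{array}{l}
\bigwedge_{i:\,Q_i=\exists}\Num(x_i)\ \wedge\\[1mm]
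\bigwedge_{i=1}^{m}\bigl(\Num(w_i)\wedge\Test_{e_0}(x_i,w_{i-1},w_i)\bigr)\ \wedge\\[1mm]
\Test_{e_1}(0,0,w_m)
\end{array}\right].
\]

Suppose that $\psi$ is true. We read the value of a universal variable $x_i$ as the number
$n_i$ if it is $\nm{n_i}$, and as $n_i=0$ if it is not a numeral. We give the existential
variables the numerals prescribed by a winning strategy for $\psi$, and we put
$w_i=\nm{d_i}$. Each conjunct $\Test_{e_0}$ holds by (a) or (b), and the last conjunct holds
by (a). So $\hat\psi$ is true.

Suppose that $\psi$ is false. We give the universal variables the numerals prescribed by a
refuting strategy. If some existential $x_i$ or some $w_i$ is not a numeral, a conjunct
$\Num$ fails by Property~\ref{num}. Otherwise the conjuncts $\Test_{e_0}$ force
$w_i=\nm{d_i}$ by (a), and then the last conjunct fails. So $\hat\psi$ is false.

\emph{Third part: removing the function symbols.} By Property~\ref{pin} and
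Notation~\ref{star}, $\hat\psi$ is equivalent to
\[
\forall x\,\exists y\,\exists\bar z\ \bigl(\Link(x,y)\wedge\Frame(y,\bar z)\wedge\hat\psi^*\bigr).
\]
Indeed, $y=\hub$ and $\bar z=\bar c$ satisfy the first two conjuncts for every $x$, and they
are the only such values for $x=\key$. This sentence is conjunctive and computable from
$\psi$.
\end{proof}

\section{Discussion and conclusion}
The positive theory of one-step rewriting is undecidable, which answers the second question
of Problem~93 of~\cite{RTA}. The answer does not change if the system is fixed, linear and
convergent, if disjunction is forbidden, or if rational or infinite trees are admitted. Over
finite trees, removing negation and disjunction does not even lower the degree of the theory
of $R$.

For constraint solving this marks a sharp boundary. A rule applied at the root of a tree is a
first-order constraint, which the solvers of~\cite{DDF,ZO} handle under arbitrary quantifiers.
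A rule applied at an arbitrary node can be handled over finite trees in positive existential
constraints, and under one leading universal quantifier. It cannot be handled as soon as a
universal quantifier stands anywhere else in front of the last existential block.

We have not treated the first question of Problem~93, on existential sentences with negation.
Corollary~\ref{class} also says nothing about positive sentences with prefix
$\exists^*\forall^*$. Our comparison of counters depends on erasing rules, and we do not know
whether the positive theory is decidable when both sides of each rule have the same variables.
Finally, Theorem~\ref{arith} is proved for finite trees only. It would be interesting to know
whether the conjunctive theory of a rewrite system over $\Tr$ can be as hard as second-order
arithmetic.

\end{document}
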